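\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\QSL}{\mathit{QSL}}
\newcommand{\PF}{\mathrm{PF}}
\newcommand{\PM}{\mathrm{PM}}
\newcommand{\UPF}{\mathrm{UPF}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\COL}{\operatorname{COL}}
\newcommand{\CB}{\mathcal{CB}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\B}{\mathfrak B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Operator space structures on $B_p(G)$: \\ a counterexample and two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A theorem of M.\ Neufang and V.\ Runde states that, for every locally compact group $G$ and every $p\in(1,\infty)$, Lambert's column spaces make $B_p(G)$ a dual, completely bounded Banach algebra. We show that this is false for every $p>2$, and we give an elementary proof for $p\le2$ and amenable $G$. We then define another operator space structure, the usual one if $p=2$, for which the statement holds for all $G$ and $p$, with completely contractive multiplication. This last result follows in a few lines from Runde's earlier theorem that $B_p(G)$ is a Banach algebra.
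\end{abstract}

\section*{Introduction}

P.\ Eymard \cite{Eym} associated with a locally compact group $G$ two Banach algebras of functions, the Fourier algebra $A(G)$ and the Fourier--Stieltjes algebra $B(G)$. Duality with operator algebras makes both of them operator spaces, and their multiplication is completely contractive. The matrix norms carry information about the group: by a theorem of Z.-J.\ Ruan \cite{Rua}, $A(G)$ is operator amenable precisely when $G$ is amenable.

For $p\in(1,\infty)$, the place of $A(G)$ is taken by the Fig\`a-Talamanca--Herz algebra $A_p(G)$ \cite{Her}. The analog of $B(G)$ is V.\ Runde's algebra $B_p(G)$ \cite{RunBp}, and that of the reduced algebra $B_r(G)$ is the dual $\PF_{p'}(G)^\ast$ of the $p'$-pseudofunctions. One can study these algebras with $p$-operator spaces, as M.\ Daws did for $A_p(G)$ in \cite{Daw}, or look for operator space structures in the ordinary sense. A.\ Lambert, M.\ Neufang, and Runde \cite{LNR} obtained such a structure on $A_p(G)$ from Lambert's column spaces. Neufang and Runde \cite{NR} extended it to the other two algebras. We call it the \emph{column structure}.

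The main theorem of \cite{NR}, Theorem 3.8 there, has two parts. For all $G$ and $p$, it asserts that $B_p(G)$ with the column structure is a dual, completely bounded Banach algebra, and that $\PF_{p'}(G)^\ast$ is an ideal in it. The only proof we know of is the original one, which relies on tensor product estimates from \cite{LNR} involving Grothendieck's constant, on Arens extensions, and on the Kre\u{\i}n--\v{S}mulian theorem.

Our aim was a simpler proof of this theorem at full strength. That aim cannot be met, because the first part is false. The second part is true (Lemma \ref{herz}). In place of the first, we prove the following.
\begin{itemize}
\item For every $p>2$ and $G=\bigoplus_{\mathbb N}\mathbb Z_2$, multiplication is not completely bounded in the column structure of any of $A_p(G)$, $\PF_{p'}(G)^\ast$, and $B_p(G)$ (Theorem \ref{false}).
\item For $p\le2$ and amenable $G$, the theorem holds as stated (Theorem \ref{true}). The proof uses Minkowski's inequality and Gaussian averages.
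\item For all $G$ and $p$, there are operator space structures on $B_p(G)$ and $\PF_{p'}(G)^\ast$, free of choices and equal to the usual ones if $p=2$, that make them dual, completely \emph{contractive} Banach algebras (Theorem \ref{repair}). The amenability theorem of \cite{NR} holds for the new structure (Theorem \ref{amen}).
\end{itemize}
For $1<p<2$, we do not decide whether the column structure works for $B_p(G)$ with $G$ non-amenable, or for $\PF_{p'}(G)^\ast$. Also, for $B_p(G)$ with $G$ non-amenable, Theorem \ref{repair} takes the Banach algebra property from \cite{RunBp}, as \cite{NR} does. We record a reservation about the proof of that property at the end of Section 3.

\section{Preliminaries}

Throughout, $G$ is a locally compact group, $p\in(1,\infty)$, and $q=p'$ is the conjugate index. Results of \cite{LNR}, \cite{NR}, and \cite{RunBp} are numbered as in the arXiv versions. For operator spaces we refer to \cite{ER}.

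\subsection{Representations and their coefficient algebras}

A \emph{$\QSL_q$-space} is a quotient $E=S/N$, where $N\subset S$ are closed subspaces of some $L_q(X)$. It is reflexive, so each of its vectors has a lift to $S$ of the same norm. For any measure space $Y$, the space $L_q(Y,E)$ is again a $\QSL_q$-space, and
\begin{equation}\label{ampl}
 \|T\otimes\id_E\|_{\mathcal B(L_q(Y,E))}\le\|T\|\qquad(T\in\mathcal B(L_q(Y))).
\end{equation}
Indeed, (\ref{ampl}) is Fubini's theorem if $E=L_q(X)$, and it passes to subspaces and quotients.

Let $\Rep_q(G)$ be the class of strongly continuous representations of $G$ by invertible isometries on $\QSL_q$-spaces. It contains the left regular representation $\lambda=\lambda_q$ on $L_q(G)$. The space $B_p(G)$ consists of the functions $\sum_n\langle\pi_n(\cdot)y_n,\psi_n\rangle$ with $\pi_n\in\Rep_q(G)$ and $\sum_n\|y_n\|\|\psi_n\|<\infty$, the norm being the infimum of these sums. Since Hilbert spaces embed isometrically into $L_q$-spaces, $B(G)\subset B_p(G)$ contractively. We quote two results of \cite{RunBp} (Theorems 6.6 and 4.7).
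\begin{enumerate}[\rm (a)]
\item $B_p(G)$ is isometrically the dual of $\UPF_q(G)$, the completion of $L_1(G)$ in the norm $\sup_{\pi\in\Rep_q(G)}\|\pi(f)\|$. The pairing is $\int_G fu$.
\item $B_p(G)$ is closed under pointwise products, and $\|uv\|\le\|u\|\|v\|$.
\end{enumerate}
Statement (b) is used only in Section 4.

The norm closure and the weak$^\ast$ closure of $\lambda(L_1(G))$ are denoted by $\PF_q(G)$ and $\PM_q(G)$. The canonical predual of the latter is $A_p(G)$. There are contractive inclusions
\begin{equation}\label{incl}
 A_p(G)\subset\PF_q(G)^\ast\subset B_p(G).
\end{equation}
The next lemma is Herz's argument \cite{Her}; compare \cite[Proposition 5.1]{RunBp}.

\begin{lemma}\label{herz}
For $v\in B_p(G)$ and $f\in L_1(G)$, we have $\|\lambda(vf)\|\le\|v\|_{B_p(G)}\|\lambda(f)\|$. Hence $\PF_q(G)^\ast$ is a Banach algebra, and multiplication by $v$ maps it into itself with norm at most $\|v\|_{B_p(G)}$.
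\end{lemma}
\begin{proof}
It suffices to treat $v=\langle\pi(\cdot)y,\psi\rangle$ with unit vectors $y\in E$ and $\psi\in E^\ast$. Define contractions $J\colon L_q(G)\to L_q(G,E)$ and $R\colon L_q(G,E)\to L_q(G)$ by
\[
 (J\xi)(s)=\xi(s)\pi(s^{-1})y,\qquad (R\Xi)(s)=\langle\pi(s)\Xi(s),\psi\rangle .
\]
Then $R(\lambda(t)\otimes\id_E)J=v(t)\lambda(t)$. Integrate against $f$ and use (\ref{ampl}). The second assertion follows by duality and (\ref{incl}).
\end{proof}

If $G$ is amenable, the normalized indicator functions of F{\o}lner sets are unit vectors $\xi_\nu\in L_q(G)$ and $\eta_\nu\in L_p(G)$ such that
\begin{equation}\label{folner}
 w_\nu:=\langle\lambda(\cdot)\xi_\nu,\eta_\nu\rangle\to1\quad\text{uniformly on compact sets.}
\end{equation}
Thus $1$ lies in the unit ball of $\PF_q(G)^\ast$. By Lemma \ref{herz}, $B_p(G)=\PF_q(G)^\ast$ isometrically, which proves (b) for amenable groups.

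\subsection{Operator spaces defined by matrix functions}

A \emph{matrix function} is a bounded continuous map from $G$ into some $M_{m,m'}$. We write $u\otimes v$ for the pointwise Kronecker product. If $f$ is a rectangular matrix over $L_1(G)$ and $u$ is a matrix function, then $f\otimes u$ is again a matrix over $L_1(G)$. We put $\langle f,u\rangle=\int_G f\otimes u$. For a set $\cS$ of matrix functions, let
\[
 \|f\|_{\cS}=\sup_{u\in\cS}\|\langle f,u\rangle\|,\qquad
 \|v\|^{\cS}=\sup\{\|\langle f,v\rangle\|:\|f\|_{\cS}\le1\},
\]
where the second supremum runs over matrices $f$ of all sizes.

Let $\B$ be $B_p(G)$ or $\PF_q(G)^\ast$, and let $\|\cdot\|_\ast$ be the norm of its predual $\B_\ast$. We call $\cS$ \emph{norming for $\B$} if $\|f\|_{\cS}=\|f\|_\ast$ for all $f\in L_1(G)$. In that case the norms $\|\cdot\|_{\cS}$ make $\B_\ast$ an operator space, and the norms $\|\cdot\|^{\cS}$ are the dual matrix norms of $\B$.

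As in \cite{NR}, we call $\B$ a \emph{dual, completely bounded Banach algebra} if multiplication is separately weak$^\ast$ continuous and $\|u\otimes v\|\le C\|u\|\|v\|$ for some constant $C$ and all matrices $u,v$ over $\B$. If $C=1$, we say \emph{completely contractive}. Both conditions can be tested on $\cS$.

\begin{lemma}\label{test}
Let $\cS$ be norming for $\B$, and suppose that $\|u\otimes v\|^{\cS}\le C$ for all $u,v\in\cS$. Then $\B$ is a dual, completely bounded Banach algebra with constant $C$.
\end{lemma}
\begin{proof}
The matrices $\langle f,u\otimes v\rangle$, $\langle f\otimes u,v\rangle$, and $\langle f\otimes v,u\rangle$ agree up to the order of rows and columns. The hypothesis therefore says that $\|f\otimes u\|_{\cS}\le C\|f\|_{\cS}$ for $u\in\cS$. Pair $f\otimes u$ with an arbitrary matrix $v$ over $\B$, and take the supremum over $u\in\cS$. This gives
\begin{equation}\label{module}
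 \|f\otimes v\|_{\cS}\le C\|f\|_{\cS}\|v\|^{\cS}.
\end{equation}
Pairing $f\otimes v$ with an arbitrary $u$ now gives $\|u\otimes v\|^{\cS}\le C\|u\|^{\cS}\|v\|^{\cS}$. For $v\in\B$, (\ref{module}) shows that $f\mapsto fv$ extends to a bounded operator on $\B_\ast$. Multiplication by $v$ is its adjoint, and so is weak$^\ast$ continuous.
\end{proof}

\subsection{The column structure}

We spell out Lambert's definition $\COL=\operatorname{Min}\circ\max$ from \cite[Sections 2 and 3]{LNR}. For a Banach space $E$ and a column $y\in E^m$, let
\[
 \|y\|_{\max}=\inf\Big\{\|\alpha\|\Big(\sum_{j=1}^r\|z_j\|^2\Big)^{1/2}:\ r\in\mathbb N,\ \alpha\in M_{m,r},\ z\in E^r,\ y=\alpha z\Big\}.
\]
The operator space $\COL(E)$ has the matrix norms
\begin{equation}\label{coldef}
 \|x\|=\sup\{\|x\xi\|_{\max}:\xi\in\ell_2^{m'},\ \|\xi\|\le1\}\qquad(x\in M_{m,m'}(E)).
\end{equation}
The norm of a row is its norm as an operator $\ell_2^{m'}\to E$. A bounded operator $E\to F$ is completely bounded from $\COL(E)$ to $\COL(F)$ with the same norm. Moreover, $M_{m,m'}(\COL(\ell_2^d))=\mathcal B(\ell_2^{m'},\ell_2^m\otimes\ell_2^d)$. With this identification,
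\begin{equation}\label{coltest}
 \|x\|=\sup\{\|[ax_{kl}]\|:\ d\in\mathbb N,\ a\colon E\to\ell_2^d,\ \|a\|\le1\}.
\end{equation}
Only ``$\le$'' needs proof, and only for a column $y$. Realize $\COL(E)$ as a space of operators on a Hilbert space $\mathfrak H$. Then $\|y\|^2=\sup_{\|h\|\le1}\sum_k\|y_kh\|^2$. So we may take for $a$ the map $z\mapsto zh$, followed by the projection onto the span of the vectors $y_kh$.

For $(\pi,E)\in\Rep_q(G)$, let $\cC_\pi$ be the set of matrix functions
\[
 t\mapsto[a\pi(t)x_{kl}],
\]
where $a\colon E\to\ell_2^d$ and $x\in M_{m,m'}(\COL(E))$ have norm at most one. Taking $x$ to be a row, we see that $\cC_\pi$ contains $a\pi(\cdot)b$ for every contraction $b\colon\ell_2^{m'}\to E$. By (\ref{coltest}), $\|f\|_{\cC_\pi}$ is the norm of $[\pi(f_{ij})]$ as a matrix over $\CB(\COL(E))$. Let $\cC$ be the union of all the sets $\cC_\pi$.

The \emph{column structures} of $A_p(G)$ and $\PF_q(G)^\ast$ are obtained by duality from the inclusions $\PF_q(G)\subset\PM_q(G)\subset\CB(\COL(L_q(G)))$. The column structure of $B_p(G)$ is the one given by the norming set $\cC$. The inclusions (\ref{incl}) are then complete contractions.

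\begin{remark}
In \cite{NR}, the matrix norms of $\UPF_q(G)$ are $\|f\|_{\cC_{\pi_u}}$ for a universal representation $\pi_u$. The one constructed there is the $\ell_q$-sum of all \emph{small} representations, meaning those on spaces of cardinality at most $\operatorname{card}(L_1(G))^{\aleph_0}$. We have $\cC_{\pi_u}=\cC$. Indeed, countably many factorizations suffice to compute (\ref{coldef}). The vectors occurring in them generate a small subrepresentation, and this is a contractively complemented summand of $\pi_u$.
\end{remark}

\section{The column structure fails for $p>2$}

In this section all matrix norms are those of the column structure.

\begin{theorem}\label{false}
Let $p>2$, and let $G$ be the discrete group $\bigoplus_{\mathbb N}\mathbb Z_2$. For every power $n$ of $2$, there are square matrices $u$ and $v$ over $A_p(G)$ such that
\[
 \|u\|_{A_p(G)}\le2\sqrt n,\qquad\|v\|_{A_p(G)}\le2\sqrt n,\qquad
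 \|u\otimes v\|_{B_p(G)}\ge\frac{n^{3/2}}{p-1}.
\]
Consequently, none of $A_p(G)$, $\PF_{p'}(G)^\ast$, and $B_p(G)$ is a completely bounded Banach algebra.
\end{theorem}

We need one lemma for the upper bounds and one for the lower bound. Let $\omega_m$ be the unit vector $m^{-1/2}\sum_ke_k\otimes e_k$ in $\ell_2^m\otimes\ell_2^m$. Recall that, if $d$ is a power of $2$, there is a \emph{Hadamard matrix} of order $d$, that is, a $d\times d$ matrix $h$ with entries $\pm1$ such that $d^{-1/2}h$ is orthogonal.

\begin{lemma}\label{upper}
Let $p>2$, and let $s_1,\dots,s_n\in M_N$ satisfy
\begin{equation}\label{spin}
 \Big\|\sum_iz_is_i\Big\|\le\sqrt2\,\|z\|_2\qquad(z\in\mathbb C^n).
\end{equation}
Then there are $m\in\mathbb N$ and a linear map $\Phi\colon\CB(\COL(\ell_q^n(\ell_q^m)))\to M_N$ such that $\|\Phi\|_{\cb}\le2\sqrt n$ and $\Phi(P_i)=s_i$, where $P_i$ is the projection onto the $i$-th copy of $\ell_q^m$.
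\end{lemma}
\begin{proof}
Choose a power $d$ of $2$ with $d^{1-2/p}\ge n^{2/p}$, and put $m=d^n$. Let $(b_{il})_{l=1}^m$ be the orthonormal basis of $\mathbb R^m=(\mathbb R^d)^{\otimes n}$ obtained from the standard basis by applying a normalized Hadamard matrix in the $i$-th factor. Then $|\langle b_{il},b_{jk}\rangle|\le1/d$ for $i\ne j$. Let $(e_{il})$ be the unit vector basis of $E=\ell_q^n(\ell_q^m)$, and define
\[
 a\colon E\to\ell_2^m,\quad ae_{il}=b_{il},\qquad\text{and}\qquad
 x=\sum_{i,l}(s_i\otimes b_{il})\otimes e_{il}\in M_{Nm,N}\otimes E .
\]

The Gram matrix of the $nm$ vectors $b_{il}$ is $I+\Gamma$, where $\|\Gamma\|_{\ell_1\to\ell_\infty}\le1/d$ and $\|\Gamma\|_{\ell_2\to\ell_2}\le n$. By the Riesz--Thorin theorem, $\|\Gamma\|_{\ell_q\to\ell_p}\le d^{-(1-2/p)}n^{2/p}\le1$. Since $q<2$, it follows that
\[
 \|ay\|_2^2\le\|y\|_2^2+\|y\|_q^2\le2\|y\|_q^2\qquad(y\in E).
\]
Thus $\|a\|\le\sqrt2$.

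Let $\xi\in\ell_2^N$ be a unit vector. Then $x\xi=\alpha\mathbf e$, where $\mathbf e$ is the column of the $nm$ unit vectors $e_{il}$, and $\alpha$ is the scalar matrix with columns $s_i\xi\otimes b_{il}$. This matrix is the unitary $e_i\otimes e_l\mapsto e_i\otimes b_{il}$ followed by $\alpha_0\otimes I_m$, where $\alpha_0z=\sum_iz_is_i\xi$. So $\|\alpha\|\le\sqrt2$ by (\ref{spin}), and (\ref{coldef}) gives $\|x\|\le\sqrt{2nm}$.

Finally, put
\[
 \Phi(T)=m^{-1/2}(I_N\otimes\omega_m^\ast)\,(\id\otimes aT)(x)
 =\frac1m\sum_{i,l}\langle aTe_{il},b_{il}\rangle\,s_i .
\]
The first expression shows that $\|\Phi\|_{\cb}\le m^{-1/2}\|a\|\|x\|\le2\sqrt n$, and the second that $\Phi(P_i)=s_i$.
\end{proof}

Write the group of Theorem \ref{false} as $G=K\times L$, with $K=\{\pm1\}^n\times\{\pm1\}^n$ and $L$ infinite. Let $\varepsilon_1,\dots,\varepsilon_n,\varepsilon_1',\dots,\varepsilon_n'$ be the coordinate functions of $K$.

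\begin{lemma}\label{lower}
Let $p\ge2$, and let $h_{ij}=\pm1$ for $1\le i,j\le n$. Let $f$ be the function on $G$ that equals $|K|^{-1}\sum_{i,j}h_{ij}\varepsilon_i\varepsilon_j'$ on $K$ and vanishes elsewhere. Then $\|\pi(f)\|\le p-1$ for every $(\pi,E)\in\Rep_q(G)$.
\end{lemma}
\begin{proof}
Give $K$ its uniform probability measure, and let $T=\sum_{t\in K}f(t)\lambda_K(t)$, where $\lambda_K$ is translation on $K$. Then $T$ multiplies the character $\varepsilon_i\varepsilon_j'$ by $h_{ij}$ and annihilates all other characters. Bonami's inequality \cite{Bon} states that $\|\phi\|_p\le(p-1)\|\phi\|_2$ for every polynomial $\phi$ of degree two in independent random signs. Hence
\[
 \|T\xi\|_p\le(p-1)\|T\xi\|_2\le(p-1)\|\xi\|_2\le(p-1)\|\xi\|_p .
\]
As $T$ is self-adjoint, its norm on $L_q(K)$ is also at most $p-1$. The isometry $y\mapsto(\pi(s^{-1})y)_{s\in K}$ from $E$ into $L_q(K,E)$ intertwines $\pi(f)$ with $T\otimes\id_E$. Now apply (\ref{ampl}).
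\end{proof}

\begin{proof}[Proof of Theorem \ref{false}]
Let $N=2^n$, and let $c_1,\dots,c_n\in M_N$ be the anticommuting, real symmetric unitaries
\[
 c_i=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(i-1)}\otimes
 \begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes I_2^{\otimes(n-i)}.
\]
For $c=\sum_iz_ic_i$ we have $c^\ast c+cc^\ast=2\|z\|_2^2I$, so the $c_i$ satisfy (\ref{spin}). If $h$ is a Hadamard matrix of order $n$, then so do the matrices $c_j'=n^{-1/2}\sum_ih_{ij}c_i$. Moreover,
\begin{equation}\label{corr}
 \langle(c_i\otimes c_j')\omega_N,\omega_N\rangle=N^{-1}\operatorname{tr}(c_ic_j')=n^{-1/2}h_{ij}.
\end{equation}

Apply Lemma \ref{upper} to the $c_i$, obtaining $m$ and $\Phi$. Choose distinct points $r_{il}\in L$ for $i\le n$ and $l\le m$. Define $J\colon\ell_q^n(\ell_q^m)\to\ell_q(G)$ and $R\colon\ell_q(G)\to\ell_q^n(\ell_q^m)$ by
\[
 Je_{il}=|K|^{-1/q}\,\varepsilon_i\otimes\delta_{r_{il}},\qquad
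 (R\xi)_{il}=|K|^{-1/p}\sum_{s\in K}\varepsilon_i(s)\xi(s,r_{il}).
\]
Both maps are contractions, and $R\lambda(t)J=\sum_i\varepsilon_i(t)P_i$ for $t\in K$. The map $T\mapsto\Phi(RTJ)$ on $\PM_q(G)$ is weak$^\ast$ continuous and has $\cb$-norm at most $2\sqrt n$. In other words, $u(t)=\Phi(R\lambda(t)J)$ defines an element of $M_N(A_p(G))$ of norm at most $2\sqrt n$. Define $v$ in the same way from the $c_j'$ and the $\varepsilon_j'$. On $K$ we have
\[
 u=\sum_i\varepsilon_ic_i\qquad\text{and}\qquad v=\sum_j\varepsilon_j'c_j' .
\]

With $f$ as in Lemma \ref{lower}, orthogonality of characters gives
\[
 \langle f,u\otimes v\rangle=\sum_{i,j}h_{ij}\,c_i\otimes c_j' .
\]
By (\ref{corr}), this matrix has norm at least $n^{-1/2}\sum_{i,j}h_{ij}^2=n^{3/2}$. Since $\|f\|_{\UPF_q(G)}\le p-1$, the lower bound follows. The last assertion holds because the inclusions (\ref{incl}) are complete contractions and $n^{3/2}/(4n)\to\infty$.
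\end{proof}

\begin{remark}
The theorem contradicts Lemma 3.2 and Theorems 3.4 and 3.8(i) of \cite{NR}, as well as the corresponding statement on $A_p(G)$ in \cite{LNR}. An error is already present in \cite[Theorem 4.6]{LNR}, according to which the amplification in (\ref{ampl}) is a complete isometry for column structures. Let $q<2$, and consider $\sum_ic_i\otimes P_i$. Over $\ell_2^n$ this matrix has norm one, so over $\ell_q^n$ its norm is at most $n^{1/q-1/2}$. Over $\ell_q^n(\ell_q^m)$, the map $\id\otimes\Phi$ sends it to $\sum_ic_i\otimes c_i$, which has norm $n$. Its norm there is thus at least $\sqrt n/2$. The faulty step first occurs in the proof of \cite[Proposition 4.4]{LNR}, which passes from the equality of two suprema over vectors $\xi$ to equality for each $\xi$.
\end{remark}

\begin{remark}
The ingredients of the example are classical. Anticommuting matrices, tested against $\omega_N$, are a standard means of separating minimal from maximal operator spaces; see \cite[Chapter 14]{Pau}. The bases $(b_{il})_l$ are a crude form of mutually unbiased bases. Lemma \ref{lower} combines the boundedness of multipliers supported on a $\Lambda(p)$-set with transference \cite{CW}.
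\end{remark}

\section{$B_p(G)$ as a completely bounded Banach algebra for $p\le2$}

In this section $q\ge2$. Let $g_1,g_2,\dots$ be independent standard complex Gaussian variables on a probability space $\Omega$, and put $\gamma=\|g_1\|_q$. For a finite family $\phi=(\phi_r)$ in $L_q(X)$, let $\sigma(\phi)=\|(\sum_r|\phi_r|^2)^{1/2}\|_q$. Then
\begin{equation}\label{gauss}
 \Big\|\sum_rg_r\phi_r\Big\|_{L_q(\Omega\times X)}=\gamma\,\sigma(\phi)
 \qquad\text{and}\qquad
 \sigma(\phi)\le\Big(\sum_r\|\phi_r\|_q^2\Big)^{1/2}.
\end{equation}
The identity, familiar from the Marcinkiewicz--Zygmund theorem, expresses the rotation invariance of Gaussian vectors. The inequality is the triangle inequality in $L_{q/2}(X)$.

Below, $E=S/N$ with $S\subset L_q(X)$, and $Q\colon S\to E$ is the quotient map. The letters $H,H',K,K'$ denote finite-dimensional Hilbert spaces. We first replace matrices over $\COL(E)$ by rows.

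\begin{lemma}\label{rows}
Every $u\in\cC$ has the form $u(t)=A\tilde\pi(t)B$, where $(\tilde\pi,\tilde E)\in\Rep_q(G)$, $A\colon\tilde E\to K$ is a contraction, and $B\colon H\to\tilde E$ has norm at most $\gamma$.
\end{lemma}
\begin{proof}
Let $u(t)=[a\pi(t)x_{kl}]$. Let $\tilde\pi$ be the pointwise action of $\pi$ on $\tilde E=L_q(\Omega,E)$, and put
\[
 B\xi=\sum_kg_k\,(x\xi)_k,\qquad A\Xi=\big(\mathbb E[\bar g_k\,a\Xi]\big)_k .
\]
Then $A\tilde\pi(t)B=u(t)$. Bessel's inequality gives $\|A\Xi\|\le\|a\Xi\|_{L_2}\le\|\Xi\|_{L_q}$. If $x\xi=\alpha z$, lift each $z_j$ to $\phi_j\in S$ with the same norm. By (\ref{gauss}),
\[
 \|B\xi\|\le\gamma\,\sigma(\alpha\phi)\le\gamma\|\alpha\|\,\sigma(\phi)\le\gamma\|\alpha\|\Big(\sum_j\|z_j\|^2\Big)^{1/2}.
\]
Hence $\|B\xi\|\le\gamma\|x\xi\|_{\max}\le\gamma\|\xi\|$.
\end{proof}

Given a second $\QSL_q$-space $F$, let $Z=\overline{S\otimes F}/\overline{N\otimes F}$, with closures taken in $L_q(X,F)$. This is a $\QSL_q$-space, and $E\otimes F=(S\otimes F)/(N\otimes F)$ maps canonically onto a dense subspace of it.

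\begin{lemma}\label{tensor}
Let $b\colon H\to E$, $b'\colon H'\to F$, $a\colon E\to K$, and $a'\colon F\to K'$ be contractions. With the Hilbert space norms on $H\otimes H'$ and $K\otimes K'$, the map $b\otimes b'\colon H\otimes H'\to Z$ is a contraction, and $a\otimes a'$ induces a map $Z\to K\otimes K'$ of norm at most $\gamma$.
\end{lemma}
\begin{proof}
Write $\zeta\in H\otimes H'$ as $\sum_r\xi_r\otimes e_r$ with $(e_r)$ orthonormal. Lift $b\xi_r$ to $\phi_r\in S$ with $\|\phi_r\|\le\|\xi_r\|$. Then
\[
 \|(b\otimes b')\zeta\|_Z\le\Big\|\sum_r\phi_r\otimes b'e_r\Big\|_{L_q(X,F)}\le\sigma(\phi)\le\|\zeta\| .
\]
Next, let $z\in S\otimes F$. Write $(\id\otimes a')z=\sum_r\phi_r\otimes e_r$, with $\phi_r\in S$ and $(e_r)$ orthonormal in $K'$. Then $\sigma(\phi)\le\|z\|_{L_q(X,F)}$, and so
\[
 \|(aQ\otimes a')z\|^2=\sum_r\|aQ\phi_r\|^2=\mathbb E\Big\|aQ\sum_rg_r\phi_r\Big\|^2\le\gamma^2\sigma(\phi)^2\le\gamma^2\|z\|^2 .
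\]
Since $aQ\otimes a'$ vanishes on $N\otimes F$, it induces the required map on $Z$.
\end{proof}

\begin{theorem}\label{true}
Let $G$ be amenable, and let $1<p\le2$. Then $B_p(G)$ with its column structure is a dual, completely bounded Banach algebra with constant $\gamma^3$.
\end{theorem}
\begin{proof}
Let $u,v\in\cC$. By Lemma \ref{rows}, we may write $u=a\pi(\cdot)b$ and $v=a'\rho(\cdot)b'$ with $(\pi,E),(\rho,F)\in\Rep_q(G)$, where $\|a\|,\|a'\|\le1$ and $\|b\|,\|b'\|\le\gamma$. For $s\in G$, put
\[
 A_s=a\pi(s)\otimes a'\rho(s)\colon Z\to K\otimes K',\qquad
 B_s=\pi(s^{-1})b\otimes\rho(s^{-1})b'\colon H\otimes H'\to Z .
\]
By Lemma \ref{tensor}, $\|A_s\|\le\gamma$ and $\|B_s\|\le\gamma^2$. Both families are strongly continuous, as one checks on elementary tensors, and $A_sB_{t^{-1}s}=u(t)\otimes v(t)$.

We now argue as in Lemma \ref{herz}. With $\xi_\nu$, $\eta_\nu$, and $w_\nu$ from (\ref{folner}), define $B\colon H\otimes H'\to L_q(G,Z)$ and $A\colon L_q(G,Z)\to K\otimes K'$ by
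\[
 (B\zeta)(s)=\xi_\nu(s)B_s\zeta,\qquad A\Xi=\int_G\eta_\nu(s)A_s\Xi(s)\,ds .
\]
Then $\|A\|\|B\|\le\gamma^3$ and
\[
 A(\lambda(t)\otimes\id_Z)B=w_\nu(t)\,u(t)\otimes v(t)\qquad(t\in G).
\]
Hence $\gamma^{-3}w_\nu\,u\otimes v$ lies in $\cC$, so that $\|\langle f,w_\nu\,u\otimes v\rangle\|\le\gamma^3\|f\|_{\cC}$ for every matrix $f$ over $L_1(G)$. Passing to the limit gives $\|u\otimes v\|^{\cC}\le\gamma^3$, and Lemma \ref{test} applies.
\end{proof}

\begin{remark}
Amenability serves only as a substitute for an isometric action of $\pi\otimes\rho$ on $Z$. If there is such an action, then $u\otimes v=(a\otimes a')(\pi\otimes\rho)(\cdot)(b\otimes b')$ lies in $\gamma^3\cC$ whatever $G$ is. This happens, for example, if $\pi$ comes from a representation on $L_q(X)$ that leaves $S$ and $N$ invariant.

In \cite[Theorem 3.1]{RunBp}, an isometric action is asserted for all $\pi$ and $\rho$, for a closely related tensor norm. With $F=S'/N'$, the proof treats the quotient norm of $(S\otimes S')/(S\otimes N')$ as the norm inherited from $L_q(X,F)$. We have not been able to justify this step, and have therefore avoided that theorem here. The published proof of statement (b) depends on it. For amenable groups, (b) was proved independently in Section 1.
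\end{remark}

\section{$B_p(G)$ and $\PF_{p'}(G)^\ast$ as completely contractive Banach algebras}

By Theorem \ref{false}, a result for all $p$ requires other matrix norms. The maximal operator space structure makes every Banach algebra completely contractive, but for $p=2$ it is in general not the usual one. We shall instead let the unitary representations supply the matrix norms, and let $p$ enter through a scalar factor.

Let $p\in(1,\infty)$, and let $\B$ be $B_p(G)$ or $\PF_q(G)^\ast$, with closed unit ball $\B_1$. By statement (b) in the first case and by Lemma \ref{herz} in the second, $\B_1$ is closed under products, and
\begin{equation}\label{scalar}
 \|wf\|_\ast\le\|f\|_\ast\qquad(f\in L_1(G))
\end{equation}
whenever $w$ lies in $\B_1$ or in the unit ball of $B(G)$.

\begin{definition}
Let $w\in\B_1\cup\{1\}$, and let $U$ be a unitary representation of $G$ on $\mathfrak H$. The pair $(w,U)$ is \emph{admissible} if
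\[
 \|(U\otimes V)(wf)\|\le\|f\|_\ast
\]
for all $f\in L_1(G)$ and all unitary representations $V$ of $G$. Let $\mathcal U$ be the set of matrix functions $t\mapsto w(t)\,aU(t)b$, where $(w,U)$ is admissible and $a\colon\mathfrak H\to\ell_2^m$ and $b\colon\ell_2^{m'}\to\mathfrak H$ are contractions.
\end{definition}

If $w\in\B_1$, then every pair $(w,U)$ is admissible. Indeed, if $v$ is a coefficient of $U\otimes V$ given by unit vectors, then $|\int vwf|\le\|vf\|_\ast\le\|f\|_\ast$. In particular, admissibility is no restriction when $\B=B_p(G)$.

\begin{theorem}\label{repair}
Let $G$ be a locally compact group, let $p\in(1,\infty)$, and let $\B$ be $B_p(G)$ or $\PF_{p'}(G)^\ast$. Then:
\begin{enumerate}[\rm (i)]
\item $\mathcal U$ is norming for $\B$ and makes it a dual, completely contractive Banach algebra;
\item for $p=2$, the resulting operator space is $B(G)$ or $B_r(G)$, respectively, with its usual structure.
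\end{enumerate}
\end{theorem}
\begin{proof}
Let $f\in L_1(G)$. Admissibility with trivial $V$ gives $\|f\|_{\mathcal U}\le\|f\|_\ast$, and the inclusion $\B_1\subset\mathcal U$ gives the reverse inequality. So $\mathcal U$ is norming. If $(w,U)$ and $(w',U')$ are admissible, then so is $(ww',U\otimes U')$, because
\[
 \|(U\otimes U'\otimes V)(ww'f)\|\le\|w'f\|_\ast\le\|f\|_\ast
\]
by (\ref{scalar}). Hence $\mathcal U$ is closed under $\otimes$, and Lemma \ref{test} applies with $C=1$. This proves (i).

Let $p=2$, so that $\B_\ast$ is $C^\ast(G)$ or $C^\ast_r(G)$. The pair $(1,U)$ is admissible for the universal representation in the first case, and for $U=\lambda_2$ in the second, by Fell's absorption principle. So $\|\cdot\|_{\mathcal U}$ dominates the $C^\ast$-matrix norms. Conversely, let $(w,U)$ be admissible. Write $w=\langle W(\cdot)\xi,\eta\rangle$ with $W$ unitary and $\|\xi\|,\|\eta\|\le1$. The map $f\mapsto U(wf)$ is obtained from $U\otimes W$ by multiplying with contractions on both sides, so it is completely contractive on $C^\ast(G)$. By admissibility, it factors through the $C^\ast$-quotient $\B_\ast$, and it is therefore completely contractive on $\B_\ast$. This proves (ii).
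\end{proof}

\section{$\PF_{p'}(G)^\ast$ and the amenability of $G$}

We close by checking that the application in \cite[Theorem 5.2]{NR} survives the change of matrix norms. In this section, $\PF_{p'}(G)^\ast$ carries the structure of Theorem \ref{repair}.

A completely bounded Banach algebra is \emph{operator amenable} if every completely bounded derivation into the dual of a completely bounded bimodule is inner. For a dual algebra, \emph{operator Connes-amenability} \cite{RS} requires this only of weak$^\ast$ continuous derivations into dual modules whose actions are separately weak$^\ast$ continuous. The proof below follows \cite{NR} and \cite[Propositions 4.1 and 4.2]{RunD}. The difference is that it uses $A(G)$ in place of $A_p(G)$, and so needs nothing from \cite{LNR}.

\begin{theorem}\label{amen}
For a locally compact group $G$, these conditions are equivalent:
\begin{enumerate}[\rm (i)]
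\item $G$ is amenable;
\item $\PF_{p'}(G)^\ast$ is operator Connes-amenable for all $p\in(1,\infty)$;
\item $B_r(G)$ is operator Connes-amenable;
\item $\PF_{p'}(G)^\ast$ is operator Connes-amenable for some $p\in(1,\infty)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $\B=\PF_q(G)^\ast$.

(i) $\Longrightarrow$ (ii): By (\ref{folner}), $1\in\B_1$, so $(1,\lambda_2)$ is admissible. Hence $A(G)\subset B_r(G)\subset\B$ completely contractively. The coefficients $\langle\lambda(\cdot)\xi,\eta\rangle$ with $\xi,\eta\in C_c(G)$ lie in $A(G)$ and separate the points of $\PF_q(G)$. Thus $A(G)$ is weak$^\ast$ dense in $\B$. Since $G$ is amenable, $A(G)$ is operator amenable \cite[Theorem 3.6]{Rua}. A derivation of $\B$ of the kind in question therefore agrees with an inner derivation on $A(G)$. Both are weak$^\ast$ continuous, so they agree on $\B$.

(ii) $\Longrightarrow$ (iii) $\Longrightarrow$ (iv): Use Theorem \ref{repair}(ii).

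(iv) $\Longrightarrow$ (i): Let $\B$ act on itself by multiplication from the left and by zero from the right. By (\ref{module}), this is the dual of a completely bounded bimodule, and the actions are separately weak$^\ast$ continuous. The identity map is a derivation into this module. So there is $e\in\B$ with $ue=u$ for all $u\in\B$, which forces $e=1$. Thus $|\int f|\le\|e\|\,\|\lambda_q(f)\|$ for $f\in L_1(G)$. Applying this to the convolution powers of a probability density $f$ gives $\|\lambda_q(f)\|=1$. This equality, for all such $f$ and one $q\in(1,\infty)$, is a classical characterization of amenability \cite{Pie}.
\end{proof}

\begin{thebibliography}{Run\,2}
\bibitem[Bon]{Bon} A.\ Bonami, \'Etude des coefficients de Fourier des fonctions de $L^p(G)$. \emph{Ann.\ Inst.\ Fourier (Grenoble)} \textbf{20} (1970), 335--402.
\bibitem[CW]{CW} R.\ R.\ Coifman and G.\ Weiss, \emph{Transference Methods in Analysis}. CBMS Regional Conference Series in Mathematics \textbf{31}, American Mathematical Society, 1977.
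\bibitem[Daw]{Daw} M.\ Daws, $p$-operator spaces and Fig\`a-Talamanca--Herz algebras. \emph{J.\ Operator Theory} \textbf{63} (2010), 47--83.
\bibitem[ER]{ER} E.\ G.\ Effros and Z.-J.\ Ruan, \emph{Operator Spaces}. Clarendon Press, 2000.
\bibitem[Eym]{Eym} P.\ Eymard, L'alg\`ebre de Fourier d'un groupe localement compact. \emph{Bull.\ Soc.\ Math.\ France} \textbf{92} (1964), 181--236.
\bibitem[Her]{Her} C.\ Herz, The theory of $p$-spaces with an application to convolution operators. \emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{154} (1971), 69--82.
\bibitem[LNR]{LNR} A.\ Lambert, M.\ Neufang, and V.\ Runde, Operator space structure and amenability for Fig\`a-Talamanca--Herz algebras. \emph{J.\ Funct.\ Anal.} \textbf{211} (2004), 245--269; arXiv:math/0303171.
\bibitem[NR]{NR} M.\ Neufang and V.\ Runde, Column and row operator spaces over $\QSL_p$-spaces and their use in abstract harmonic analysis. \emph{J.\ Math.\ Anal.\ Appl.} \textbf{349} (2009), 21--29; arXiv:0711.2057.
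\bibitem[Pau]{Pau} V.\ Paulsen, \emph{Completely Bounded Maps and Operator Algebras}. Cambridge University Press, 2002.
\bibitem[Pie]{Pie} J.-P.\ Pier, \emph{Amenable Locally Compact Groups}. Wiley, 1984.
\bibitem[Rua]{Rua} Z.-J.\ Ruan, The operator amenability of $A(G)$. \emph{Amer.\ J.\ Math.} \textbf{117} (1995), 1449--1474.
\bibitem[Run\,1]{RunD} V.\ Runde, Amenability for dual Banach algebras. \emph{Studia Math.} \textbf{148} (2001), 47--66.
\bibitem[Run\,2]{RunBp} V.\ Runde, Representations of locally compact groups on $\QSL_p$-spaces and a $p$-analog of the Fourier--Stieltjes algebra. \emph{Pacific J.\ Math.} \textbf{221} (2005), 379--397; arXiv:math/0402018.
\bibitem[RS]{RS} V.\ Runde and N.\ Spronk, Operator amenability of Fourier--Stieltjes algebras. \emph{Math.\ Proc.\ Cambridge Philos.\ Soc.} \textbf{136} (2004), 675--686.
\end{thebibliography}
\end{document}
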